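\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Strict monotonicity of pressure on trees]{Strict monotonicity of the topological pressure of axial products on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ban and Wu proved that the topological pressure of the isotropic axial product of a Markov subshift on the $d$-tree is nondecreasing in $d$. We prove that, for every subshift and every continuous potential, the pressure extends to a continuous function of $d\in[1,\infty)$ which is constant up to a threshold and strictly increasing beyond it, and we determine exactly when the constant part is present. For Markov subshifts we also study differentiability in $d$, compare regular trees with arbitrary ones, prove a conjecture of Petersen and Salama on strip entropies, and show that the entropy on free groups can decrease with the rank.
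\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the dependence on $d$ of the topological pressure of an isotropic axial product on the $d$-tree. Its starting point is the monotonicity theorem of Ban and Wu \cite{BW}, from which we remove the Markov hypothesis and whose inequality we make strict. We first recall the setting and what is known.

Let $\A$ be a finite set and let $X\subseteq\A^{\Z_+}$ be a subshift, that is, a nonempty closed set with $\sigma X\subseteq X$. We discard the letters that do not occur in $X$. The $d$-tree $\mathcal T^{(d)}$ is the free monoid on $f_1,\dots,f_d$, with root $\epsilon$, and $\Delta_n$ is the set of its elements of length at most $n$. The \emph{isotropic axial product} of $X$ is
\[
X^{\times d}=\bigl\{t\in\A^{\mathcal T^{(d)}}: t^{g,i}:=(t_{gf_i^m})_{m\ge0}\in X\text{ for all }g\in\mathcal T^{(d)},\ 1\le i\le d\bigr\}.
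\]
For a continuous potential $\varphi:X\to\mathbb R$, the \emph{partition function} and the \emph{topological pressure} are
\begin{equation}\label{eq:Z}
Z_n=\sum_{u}\ \sup_{t|_{\Delta_n}=u}\exp\sum_{g\in\Delta_{n-1}}\sum_{i=1}^d\varphi(t^{g,i}),\qquad
\mathbf P(X^{\times d},\varphi)=\lim_{n\to\infty}\frac{\log Z_n}{|\Delta_n|},
\end{equation}
where $t$ ranges over $X^{\times d}$ and $u$ over the restrictions of its points to $\Delta_n$. For $d=1$ this is the classical pressure of $(X,\varphi)$, and for $\varphi=0$ it is the tree entropy $h(X^{\times d})$ of Petersen and Salama \cite{PS1}. The \emph{Markov case} is that of a nonnegative matrix $E$ such that
\begin{equation}\tag{A}\label{eq:A}
E\text{ has no zero row and no zero column},
\end{equation}
with $X_E=\{x:E_{x_{n+1},x_n}>0\text{ for all }n\}$ and $\varphi_E(x)=\log E_{x_1,x_0}$. Here \eqref{eq:Z} gives the pressure studied in \cite{PS3,BW}.

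On the lattices $\Z^d$, the entropy of an isotropic axial product is nonincreasing in $d$ for every subshift, and its limit is the independence entropy \cite{LMP,MP}. On trees the direction is reversed, and the comparison results known to us require Markov constraints. Petersen and Salama proved that the entropy is strictly increasing in $d$ for the golden-mean shift \cite{PS2}. They also showed that the pressure tends to $\log r_E$, where $r_E$ is the largest column sum of $E$ \cite{PS3}. For an irreducible binary matrix, Ban, Chang, Hu and Wu proved that $h(X_E^{\times d})=h(X_E)$, $d\ge2$, if and only if all column sums agree \cite[Theorem 2.1]{BCHW}. Finally, under \eqref{eq:A}, Ban and Wu \cite[Theorem 1]{BW} interpolated the pressures by a continuous nondecreasing function $P^{(\infty)}(d,E)$ on $(1,\infty)$, with limits $\log\rho(E)$ and $\log r_E$ at the two ends, $\rho$ being the spectral radius.

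To state our result for a general pair $(X,\varphi)$, write $a\to b$ if the word $ab$ occurs in $X$. Put
\[
E_{b,a}=\max\{e^{\varphi(x)}:x\in X,\ x_0x_1=ab\}\quad\text{if }a\to b,
\]
and $E_{b,a}=0$ otherwise. Let $\A_*$ consist of the letters occurring in $\bigcap_n\sigma^nX$ and all letters reachable from them along arrows, and set $r=\max_{a\in\A_*}\sum_bE_{b,a}$. If $\sigma X=X$, then $\A_*=\A$ and $r=r_E$. Call a nonempty set $B\subseteq\A$ \emph{$\lambda$-regular}, or simply \emph{regular}, if
\begin{enumerate}[(i)]
\item no arrow leaves $B$;
\item every infinite path $x_0\to x_1\to\cdots$ in $B$ is a point of $X$, and it satisfies $\varphi(x)=\log E_{x_1,x_0}$;
\item $\sum_bE_{b,a}=\lambda$ for all $a\in B$.
\end{enumerate}
Our main result concerns the function $P:[1,\infty)\to\mathbb R$ defined by an explicit recursion in Proposition \ref{prop:P}.

\begin{theorem}\label{thm:main}
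Let $X$ be any subshift and $\varphi$ any continuous potential on $X$.
\begin{enumerate}[(a)]
\item $P(d)=\mathbf P(X^{\times d},\varphi)$ for every integer $d\ge1$. In the Markov case, $P(d)=P^{(\infty)}(d,E)$ for every real $d>1$.
\item $P$ is continuous and nondecreasing on $[1,\infty)$, and $\lim_{d\to\infty}P(d)=\log r$.
\item There is $d_*\in[1,\infty]$ such that $P$ is constant on $\{d\le d_*\}$ and strictly increasing on $\{d\ge d_*\}$.
\item $d_*>1$ if and only if each equilibrium state of $(X,\varphi)$ is carried by $B^{\Z_+}$ for some regular set $B$.
\end{enumerate}
In particular, if the graph $(\A,\to)$ is strongly connected, then $P$ is strictly increasing on $[1,\infty)$ unless $(X,\varphi)=(X_E,\varphi_E)$ and all column sums of $E$ agree, in which case $P$ is constant.
\end{theorem}

\noindent Thus $h(X)<h(X^{\times2})<h(X^{\times3})<\cdots$ for every transitive subshift other than a Markov shift in which all letters have the same number of followers. In the Markov case the criterion can be read off from the matrix.

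\begin{corollary}\label{cor:markov}
Under \eqref{eq:A}, $P^{(\infty)}(\cdot,E)$ is strictly increasing on $(1,\infty)$ if and only if some irreducible component of $E$ with spectral radius $\rho(E)$ contains a letter $a$ with $\sum_{b\in\A}E_{b,a}\ne\rho(E)$.
\end{corollary}

The method gives more in this case. For a finite rooted tree $T$, let $Z(T)=\sum_{u\in\A^T}\prod E_{u_h,u_g}$, where the product is over all vertices $g$ and children $h$ of $g$.

\begin{theorem}\label{thm:markov}
Let $E$ satisfy \eqref{eq:A}, and let $P=P^{(\infty)}(\cdot,E)$.
\begin{enumerate}[(a)]
\item If $E$ is primitive and its column sums are not all equal, then $P$ is continuously differentiable on $(1,\infty)$ and $P'>0$. For every $\gamma>0$ there is a positive $3\times3$ matrix for which $P'$ is not $\gamma$-H\"older on any neighbourhood of $2$.
\item Let $T$ have $N$ edges. If each vertex has at most $d$ children, $d\ge2$, then
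\[
Z(T)\le|\A|\,(r_E/E_{\min})^2\,e^{NP(d)},
\]
where $E_{\min}$ is the least positive entry of $E$. If the sizes $N_1,\dots,N_n$ of the levels below the root satisfy $N_{i+1}\ge dN_i$ for a real $d>1$, then $Z(T)\ge e^{NP(d)}$.
\end{enumerate}
\end{theorem}

\noindent By (b), complete $d$-ary trees asymptotically maximize the partition function among trees with at most $d$ children per vertex. For independent sets, the exact maximizers of bounded degree were found by Heuberger and Wagner \cite{HW}.

Now let $E$ be binary, and let $\mathcal G^{(k)}$ be the free group on $f_1,\dots,f_k$. Let $h_k(E)$ be the entropy of $\{t\in\A^{\mathcal G^{(k)}}:E_{t_{gf_i},t_g}=1\text{ for all }g,i\}$, that is, the upper limit of the logarithm of the number of patterns on a ball divided by the size of the ball (cf.\ \cite{Pia,BCWW}). Ban and Wu deduced that $h_k(E)$ is nondecreasing in $k$ when $E=E^T$. Their symmetry hypothesis cannot be removed.

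\begin{theorem}\label{thm:free}
If $E$ is binary, symmetric and irreducible, and its column sums are not all equal, then $h_k(E)$ is strictly increasing in $k\ge1$. There is a primitive binary matrix $E$ with $h_2(E)>h_3(E)>h_4(E)>\cdots$.
\end{theorem}

Some comments on these statements are in order.
\begin{enumerate}
\item Theorem \ref{thm:main} does not reduce to the Markov case by recoding, even for shifts of finite type. Higher block presentations preserve the entropy when all downward paths of the tree are constrained \cite{BCHW}, but they change the entropy of an axial product (Example \ref{ex:periodic}).
\item The supremum in \eqref{eq:Z} is the usual one in the definition of pressure. It is immaterial for entropy and for nearest-neighbour potentials. In general the boundary convention matters on a tree. If the terms reaching outside $\Delta_n$ were omitted, the constant $1$, viewed as an interaction of three consecutive sites on a one-letter alphabet, would have pressure $1/d$.
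\item The variational description by level distributions and transition matrices is due to Ban and Wu, and Lemma \ref{lem:abel} is an integrated form of their computation of the derivative in $d$. We add a memory which is erased at each turn in the tree. The other new ingredients are an analysis of the equality case and a compactness argument for continuity.
\item Petersen and Salama \cite{PS2} proved that the strip entropies of the golden-mean tree-shift increase strictly with the width for $d=2,\dots,8$, and conjectured this for all $d\ge2$. Proposition \ref{prop:strip} proves their conjecture.
\end{enumerate}

Section \ref{sec:prelim} defines $P$ and the pattern distributions with memory. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and the remaining statements in Section \ref{sec:markov}. Section \ref{sec:examples} gives three exactly solvable examples.

\section{Preliminaries}\label{sec:prelim}

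\subsection{Axial products and topological pressure}

Let $L$ be the set of nonempty words of $X$. For $w=w_0\cdots w_n\in L$, write $|w|=n+1$ and $\bar w=w_n$, let $[w]\subseteq X$ be the cylinder of $w$, and put
\[
W(w)=\max_{x\in[w]}\exp\sum_{j<n}\varphi(\sigma^jx),\qquad K(w,b)=\frac{W(wb)}{W(w)},
\]
with $W=0$ outside $L$. Thus $W(a)=1$ and $W(ab)=E_{b,a}$. Set $\alpha=\min\varphi$ and $\beta=\log\max_a\sum_bE_{b,a}$. Splitting the Birkhoff sum, and prolonging $w$ along a maximizing point, we get
\begin{equation}\label{eq:sub}
W(wv)\le W(w)W(\bar wv),\qquad e^\alpha\le\sum_bK(w,b)\le e^\beta .
\end{equation}
Also $|\log K(w,b)|\le2|w|\,\|\varphi\|_\infty$ for $wb\in L$.

For real $d\ge1$ and bounded $y:L\to\mathbb R$, define
\[
(\Lop_dy)(w)=\log\sum_{b:\,wb\in L}K(w,b)\exp\bigl(y(wb)+(d-1)y(b)\bigr).
\]
This operator is monotone and convex, and $\Lop_d(y+\kappa)=\Lop_dy+d\kappa$ for constants $\kappa$. Let $y_n=y_n^{(d)}=\Lop_d^n0$ and $[n]=1+d+\dots+d^{n-1}$. Then $\alpha[n]\le y_n\le\beta[n]$, and by induction
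\begin{equation}\label{eq:ray}
e^{y_n(w)}=\sum_{v\in\A^n}\frac{W(wv)}{W(w)}\prod_{i=1}^ne^{(d-1)y_{n-i}(v_i)},\qquad v=v_1\cdots v_n.
\end{equation}
With \eqref{eq:sub}, this shows that forgetting the past can only help:
\begin{equation}\label{eq:forget}
y_n(w)\le y_n(\bar w)\le M_n:=\max_{a\in\A}y_n(a).
\end{equation}

\begin{proposition}\label{prop:P}
For every real $d\ge1$,
\[
P(d):=\lim_{n\to\infty}\frac{M_n}{[n]}=\inf_{n\ge1}\frac{M_n}{[n]},
\]
and Theorem \ref{thm:main}(a) holds.
\end{proposition}

\begin{proof}
We have $y_{n+m}=\Lop_d^ny_m\le y_n+d^nM_m$ and $[n+m]=[n]+d^n[m]$. For $\kappa=M_m/[m]$ it follows that $M_{n+m}-\kappa[n+m]\le M_n-\kappa[n]$. Hence $M_n-\kappa[n]$ is bounded above and $\limsup M_n/[n]\le\kappa$. This proves the first claim (cf.\ \cite[Theorem 2.1]{PS2}).

Let $d$ be an integer. A \emph{ray} is a set $\{gf_i^m:m\ge0\}$ where $g$ does not end in $f_i$. Each edge lies in exactly one ray. Each vertex other than $\epsilon$ is a noninitial vertex of exactly one ray, and the initial vertex of $d-1$ others. A configuration belongs to $X^{\times d}$ if and only if it reads a point of $X$ along every ray.

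Suppose that $u\in\A^{\Delta_n}$ reads a word of $L$ along each ray meeting $\Delta_n$. These rays are disjoint outside $\Delta_n$, so their words can be continued independently. The other rays can then be filled in order of the length of their initial vertices. Thus $u$ extends to $X^{\times d}$, and its term in \eqref{eq:Z} is the product of the weights $W$ of its words.

Let $Y_n(a)$ be the sum of these products over the patterns on the branch $\{\epsilon\}\cup f_1\Delta_{n-1}$ with root $a$, and let $Y_0=1$. Once the word $av$ along $f_1$ is fixed, there remain $d-1$ branches of depth $n-i$ at each vertex $f_1^i$. Comparison with \eqref{eq:ray} gives $Y_n(a)=e^{y_n(a)}$. So $Z_n=\sum_ae^{dy_n(a)}$, while $|\Delta_n|=1+d[n]$, and $\mathbf P(X^{\times d},\varphi)=P(d)$.

In the Markov case $y_n(w)=y_n(\bar w)$ and $y_{n+1}(a)=\log\sum_bE_{b,a}e^{dy_n(b)}$. Hence $(d-1)d^{-n}y_n$ is the vector $\lambda^{(n)}$ of \cite[Section 3.3]{BW}, whose largest entry tends to $P^{(\infty)}(d,E)$ by \cite[Section 3.4]{BW}.
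\end{proof}

Adding a constant $\kappa$ to $\varphi$ adds $\kappa[n]$ to $y_n$ and $\kappa$ to $P$. We use this freely to normalize. We also use the classical variational principle: $P(1)$ is the maximum of $h(\mu)+\int\varphi\,d\mu$ over the invariant probability measures on $X$ \cite[Chapter 9]{Wal}. The maximizers are the \emph{equilibrium states}.

\subsection{Pattern distribution}

Follow a uniformly random downward path in the $c$-tree, and record the word read since the last change of direction. At each step the path goes straight with probability $1/c$. Indexing the levels from the bottom leads to the following notion.

\begin{definition}\label{def:dist}
Let $c>1$ be real. A \emph{$c$-distribution} is a sequence $\xi=(\nu_j,Q_j)_{j\ge1}$, where $\nu_j$ is a probability measure on $L$ and each $Q_j(w,\cdot)$ is a probability vector on $\{b:wb\in L\}$, subject to the following rule. Draw $w$ from $\nu_j$ and $b$ from $Q_j(w,\cdot)$, and output $wb$ with probability $1/c$ and $b$ otherwise; then the output has law $\nu_{j-1}$. For $j=1$ the rule defines $\nu_0$.
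\end{definition}

Write $\Ex_j$ for the expectation over this pair $(w,b)$, and put
\[
R_j=\Ex_j\log\frac{K(w,b)}{Q_j(w,b)},\qquad F_d(\xi)=\sum_{j\ge1}\frac{d-1}{d^{j}}R_j\quad(d>1).
\]
The rule implies $\nu_j(|w|>k)\le c^{-k}$, so the $R_j$ are bounded by a constant depending only on $c$, $|\A|$ and $\|\varphi\|_\infty$. The shifted sequences $\xi^i=(\nu_{i+j},Q_{i+j})_{j\ge1}$, $i\ge0$, are again $c$-distributions.

\begin{lemma}\label{lem:stationary}
For every invariant measure $\mu$ on $X$ and every $c>1$, there is a $c$-distribution, constant in $j$, such that $R_j\ge h(\mu)+\int\varphi\,d\mu$ and $\nu_j(a)=(1-1/c)\mu[a]$ for $a\in\A$.
\end{lemma}

\begin{proof}
Put $s=1/c$ and $\nu(w)=(1-s)s^{|w|-1}\mu[w]$, and let $Q(w,b)=\mu[wb]/\mu[w]$ on the support of $\nu$. The rule holds because $\mu$ is invariant. With $\gamma_n=\int\log W(x_0\cdots x_n)\,d\mu\ge n\int\varphi\,d\mu$, we have
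\[
R_j=\sum_{n\ge1}(1-s)s^{n-1}\bigl(H_\mu(x_n\mid x_0\cdots x_{n-1})+\gamma_n-\gamma_{n-1}\bigr).
\]
Each conditional entropy is at least $h(\mu)$. The remaining terms sum to $(1-s)^2\sum_{n\ge1}s^{n-1}\gamma_n\ge\int\varphi\,d\mu$.
\end{proof}

\section{Topological pressure and pattern distribution}\label{sec:main}

The proof of Theorem \ref{thm:main} has four steps.
\begin{description}
\item[(Step 1)] $P(d)$ is the maximum of $F_d$ over $d$-distributions, and it also bounds $F_d$ on $c$-distributions with $c<d$.
\item[(Step 2)] An optimal $c$-distribution satisfies $F_d\ge P(c)$ for $d>c$.
\item[(Step 3)] Equality in both steps produces a regular set.
\item[(Step 4)] $P$ is continuous and has the stated limit.
\end{description}

\subsection{Step 1}

Fix $d>1$, and define transition probabilities by
\[
Q_n^*(w,b)=K(w,b)\exp\bigl(y_{n-1}(wb)+(d-1)y_{n-1}(b)-y_n(w)\bigr),\qquad wb\in L.
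\]

\begin{proposition}\label{prop:var}
Let $1<c\le d$, and let $\xi$ be a $c$-distribution. Then $F_d(\xi)\le P(d)$. If equality holds, then for all $n\ge1$, $w\in\supp\nu_n$ and $wb\in L$,
\[
Q_n(w,b)=Q_n^*(w,b),\qquad\text{and, if }c<d,\qquad y_{n-1}(wb)=y_{n-1}(b).
\]
Equality is attained by some $d$-distribution.
\end{proposition}

\begin{proof}
Put $D_n=\Ex_n\log(Q_n/Q_n^*)$ and $G_n=\Ex_n[y_{n-1}(b)-y_{n-1}(wb)]$. Both are nonnegative, the first as an average of relative entropies and the second by \eqref{eq:forget}. The rule in Definition \ref{def:dist} gives
\[
\Ex_n[y_{n-1}(wb)+(d-1)y_{n-1}(b)]=d\,\nu_{n-1}(y_{n-1})+(d/c-1)G_n .
\]
Taking the expectation of $\log Q_n^*$, we obtain
\begin{equation}\label{eq:identity}
\nu_n(y_n)=R_n+D_n+(d/c-1)G_n+d\,\nu_{n-1}(y_{n-1}).
\end{equation}
Since $y_0=0$, it follows that
\[
\sum_{j=1}^n\frac{d-1}{d^j}\bigl(R_j+D_j+(d/c-1)G_j\bigr)=\frac{d-1}{d^n}\nu_n(y_n)\le\frac{d-1}{d^n}M_n\longrightarrow P(d).
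\]
This proves the inequality and the statement on equality.

Now take $c=d$. For each $N$, let $\nu_N^N$ be the point mass at a letter maximizing $y_N$, and define $\nu_j^N$ for $j<N$ by the rule, with $Q_j=Q_j^*$. By \eqref{eq:identity}, the corresponding quantities $R_j^N$ satisfy $\sum_{j\le N}d^{-j}R_j^N=d^{-N}M_N$. Since $\nu_j^N(|w|>k)\le d^{-k}$, along a subsequence every $\nu_j^N$ converges in $\ell^1(L)$ to a probability measure $\nu_j$. Then $\xi=(\nu_j,Q_j^*)$ is a $d$-distribution. The same tail bound, with $|\log K(w,b)|\le2|w|\,\|\varphi\|_\infty$, shows that the $R_j^N$ are uniformly bounded and tend to $R_j$. Hence $F_d(\xi)=P(d)$.
\end{proof}

\subsection{Step 2}

\begin{lemma}\label{lem:abel}
Let $\xi$ be a $c$-distribution with $F_c(\xi)=P(c)$, and put $\tau_i=\sum_{j>i}c^{-j}(P(c)-R_j)$. Then $\tau_0=0$ and $\tau_i\ge0$. For every nonincreasing sequence $\omega_j\to0$,
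\begin{equation}\label{eq:abel}
\sum_{j\ge1}\omega_jc^{-j}\bigl(R_j-P(c)\bigr)=\sum_{j\ge1}(\omega_j-\omega_{j+1})\tau_j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $(c-1)c^i\tau_i=P(c)-F_c(\xi^i)$, which is nonnegative by Proposition \ref{prop:var} and zero for $i=0$. As $c^{-j}(R_j-P(c))=\tau_j-\tau_{j-1}$, summation by parts gives \eqref{eq:abel}.
\end{proof}

For $1<c<d$, take such a $\xi$ and $\omega_j=(c/d)^j$. Together with Proposition \ref{prop:var}, this yields
\begin{equation}\label{eq:mono}
P(d)\ge F_d(\xi)=P(c)+\frac{(d-1)(d-c)}{d}\sum_{j\ge1}(c/d)^j\tau_j\ge P(c).
\end{equation}
Lemma \ref{lem:stationary}, applied to an equilibrium state, gives $P(c)\ge P(1)$. So $P$ is nondecreasing on $[1,\infty)$.

\subsection{Step 3}

\begin{lemma}\label{lem:rigid}
Let $1<c<d$, and let $\xi$ be a $c$-distribution with $R_j=P(d)$ for all $j$. Then $B=\{a\in\A:\nu_j(a)>0\text{ for some }j\ge1\}$ is $e^{P(d)}$-regular.
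\end{lemma}

\begin{proof}
Normalize so that $P(d)=0$, and write $y_n=y_n^{(d)}$ and $S_j=\supp\nu_j$. Every shift $\xi^i$ gives equality in Proposition \ref{prop:var}. Therefore, for $1\le n\le j$, $w\in S_j$ and $wb\in L$,
\[
Q_j(w,b)=Q_n^*(w,b),\qquad y_{n-1}(wb)=y_{n-1}(b).
\]
The case $n=1$ reads $Q_j(w,b)=K(w,b)e^{-y_1(w)}>0$. Consequently $\nu_j(y_1)=R_j=0$ and
\begin{equation}\label{eq:support}
S_{j-1}=\bigcup\bigl\{\{wb,b\}:w\in S_j,\ wb\in L\bigr\}.
\end{equation}
Comparing $Q_n^*$ with $Q_1^*$, we also find
\begin{equation}\label{eq:determ}
y_n(w)=y_1(w)+d\,y_{n-1}(w')\qquad\text{for }w'\in\{wb,b\}.
\end{equation}

We claim that $y_1$ vanishes on $S_j$ for all $j\ge1$. By Kolmogorov's theorem there are random words $(w^{(j)})_{j\ge0}$ with laws $\nu_j$ such that $w^{(j-1)}$ arises from $w^{(j)}$ by the rule. Iterating \eqref{eq:determ} gives, almost surely,
\[
\sum_{k=1}^nd^{-k}y_1(w^{(i+k)})=d^{-n}y_n(w^{(i+n)})\le d^{-n}M_n\longrightarrow0 .
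\]
Thus $\zeta_i=\sum_{k\ge1}d^{-k}y_1(w^{(i+k)})$ is nonpositive. Its mean is zero, so it vanishes almost surely. Hence $y_1(w^{(i+1)})=d\zeta_i-\zeta_{i+1}=0$ for all $i\ge0$, which proves the claim.

Let $B_j=S_j\cap\A$. By \eqref{eq:support}, $w\in S_j$ implies $\bar w\in B_j$, and $B_{j-1}$ is the set of endpoints of the arrows starting in $B_j$. Some set occurs as $B_j$ for infinitely many $j$, and $B_j$ determines its predecessors. So every $B_i$ recurs infinitely often. It follows that $B$ satisfies (i) and, by \eqref{eq:support}, that every $w\in L$ beginning in $B$ belongs to some $S_j$ with $j\ge1$. For such $w$, the claim applied to $w$ and to $\bar w$ gives
\[
\sum_bK(w,b)=1=\sum_bW(\bar wb).
\]
This contains (iii). Since $K(w,b)\le W(\bar wb)$, it also forces $K(w,b)=W(\bar wb)$ for every letter $b$.

By induction, every finite path $w=w_0\cdots w_n$ in $B$ belongs to $L$ and has weight $\prod_iW(w_iw_{i+1})$. So every infinite path $x$ in $B$ belongs to $X$. A point $x'$ attaining the maximum in $W(x_0\cdots x_n)$, $n\ge1$, must attain each factor of this product, and in particular $\varphi(x')=\log E_{x_1,x_0}$. Letting $n\to\infty$ and using the continuity of $\varphi$ gives (ii).
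\end{proof}

Note that if $B$ is $\lambda$-regular, then $y_n(w)=[n]\log\lambda$ for all words $w$ beginning in $B$ and all $d\ge1$. In particular, the restriction of $(X,\varphi)$ to $B^{\Z_+}$ has pressure $\log\lambda$, and $P(1)\ge\log\lambda$.

\begin{proposition}\label{prop:strict}
If $1\le c<d$ and $P(c)=P(d)$, then $P(d)=P(1)$. Moreover, $P(d)=P(1)$ for some $d>1$ if and only if each equilibrium state is carried by $B^{\Z_+}$ for some regular set $B$.
\end{proposition}

\begin{proof}
For the first statement we may assume $c>1$. Equality in \eqref{eq:mono} forces all $\tau_j$ to vanish, so $R_j=P(c)=P(d)$ for all $j$. Lemma \ref{lem:rigid} gives an $e^{P(d)}$-regular set, whence $P(1)\ge P(d)$.

Next suppose that $P(d)=P(1)$ with $d>1$. Let $\mu$ be an equilibrium state and $1<c<d$. The $c$-distribution of Lemma \ref{lem:stationary} has $P(1)\le R_j=F_d(\xi)\le P(d)$. By Lemma \ref{lem:rigid}, $\{a:\mu[a]>0\}$ is regular.

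Conversely, suppose that each equilibrium state is carried by a regular set, and normalize so that $P(1)=0$. These sets are then $1$-regular. So is the union $B$ of all $1$-regular sets, and in particular $\beta\ge0$. If $B=\A$ then $P\equiv0$, so assume $B\ne\A$.

Let $\psi=\varphi-\mathbf 1_{\{x_0\in B\}}$. Every invariant $\mu$ satisfies $h(\mu)+\int\psi\,d\mu<0$, since either $\mu$ is not an equilibrium state of $\varphi$ or $\mu(x_0\in B)=1$. As $\psi$ has an equilibrium state, its pressure is negative. Words avoiding $B$ have the same weight for $\psi$ as for $\varphi$. Hence
\[
\Theta_k=\sum_{w\in(\A\setminus B)^{k+1}}W(w)
\]
decays exponentially. Choose $\eta>0$ such that $e^H:=e^\beta\sum_{k\ge0}\Theta_ke^{k\eta}$ is finite. Then $H\ge0$, and we set $d=1+\eta/(H+1)$.

We show by induction that $M_n\le H$. On $B$ we have $y_n=0$. For $a\notin B$, group the words $v$ in \eqref{eq:ray} by the number $k$ of their letters outside $B$; these letters form a prefix of $v$. By \eqref{eq:sub} and regularity, the weights $W(av)$ in the $k$th group sum to at most $\Theta_ke^\beta$, where the factor $e^\beta$ accounts for the step into $B$. By induction, the product in \eqref{eq:ray} is at most $e^{k(d-1)H}\le e^{k\eta}$. Thus $y_n(a)\le H$. It follows that $P(d)\le0=P(1)$.
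\end{proof}

\subsection{Step 4}

In this step we normalize so that $\varphi\ge0$. Then $W\ge1$ on $L$, and $y_n\ge0$. Call a sequence $(B_j)_{j\ge0}$ of nonempty subsets of $\A$ \emph{admissible} if, for every $j$ and every $a\in B_j$, there is a word $av_1\cdots v_j\in L$ with $v_i\in B_{j-i}$ for all $i$. This notion does not involve $d$.

\begin{lemma}\label{lem:lower}
If $(B_j)$ is admissible, then for all $d>1$ and $n\ge1$,
\[
P(d)\ge\frac{(d-1)^2}{d^n}\sum_{j<n}\min_{a\in B_j}y_j^{(d)}(a).
\]
\end{lemma}

\begin{proof}
Let $m_j=\min_{B_j}y_j$ and $\Sigma_j=\sum_{i<j}m_i$. Keeping one term of \eqref{eq:ray} gives $m_j\ge(d-1)\Sigma_j$, and so $\Sigma_{j+1}\ge d\Sigma_j$. Hence $M_j\ge(d-1)d^{j-n}\Sigma_n$ for $j\ge n$. Multiply by $(d-1)d^{-j}$ and let $j\to\infty$.
\end{proof}

\begin{proposition}\label{prop:cont}
$P$ is continuous on $[1,\infty)$, and $P(d)\to\log r$ as $d\to\infty$.
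\end{proposition}

\begin{proof}
By Proposition \ref{prop:P}, $P$ is an infimum of continuous functions, hence upper semicontinuous. As $P\ge P(1)$, it is continuous at $1$.

We prove lower semicontinuity at $c>1$. The vectors $z_n=(c-1)c^{-n}y_n^{(c)}|_\A$ are bounded, and $\max z_n\to P(c)$. Since $\sum_{v\in\A^n}W(av)\le e^{n\beta}$, formula \eqref{eq:ray} gives
\begin{equation}\label{eq:bellman}
z_n(a)\le(c-1)c^{-n}n\beta+\max_{x\in[a]}\sum_{i=1}^n(c-1)c^{-i}z_{n-i}(x_i).
\end{equation}
Choose $n_k\to\infty$ such that $z_{n_k+j}$ converges to some $\zeta_j$ for every $j\in\Z$. Then $\max\zeta_j=P(c)$, and we put $C_j=\{a:\zeta_j(a)=P(c)\}$. Let $a\in C_j$. By \eqref{eq:bellman} and the compactness of $[a]$, some $x\in[a]$ satisfies
\[
P(c)\le\sum_{i\ge1}(c-1)c^{-i}\zeta_{j-i}(x_i).
\]
The weights sum to $1$, so $x_i\in C_{j-i}$ for all $i$. Thus $(C_{j-n_k})_{j\ge0}$ is admissible for each $k$. Apply Lemma \ref{lem:lower} with $n=n_k$, keep the last $m$ terms, and let $d\to c$:
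\[
\liminf_{d\to c}P(d)\ge\sum_{i=1}^m(c-1)c^{-i}\min_{a\in C_{-i}}z_{n_k-i}(a).
\]
As $k\to\infty$ and then $m\to\infty$, the right side tends to $P(c)$.

We turn to the limit. Let $X_\infty=\bigcap_n\sigma^nX$. By compactness, $\sigma X_\infty=X_\infty$, and there is $n_0\ge1$ such that every word of length greater than $n_0$ ends in a letter occurring in $X_\infty$. Given a $d$-distribution, let $q_j=\nu_j(\bar w\notin\A_*)$. No arrow leaves $\A_*$. Moreover, $n_0$ consecutive applications of the rule all prolong the word with probability $d^{-n_0}$, whatever the starting word. So $q_j\le(1-d^{-n_0})q_{j+n_0}$ for all $j$, and $q_j=0$. By Jensen's inequality and \eqref{eq:forget}, $R_j\le\nu_j(y_1)\le\log r$. Hence $P(d)\le\log r$.

For the other direction, choose a path $a_m\to\dots\to a_1$, $m\ge1$, such that $a_m$ occurs in $X_\infty$ and $y_1(a_1)=\log r$. By \eqref{eq:ray}, $y_j(a_j)\ge(d-1)y_{j-1}(a_{j-1})$, so $y_m(a_m)\ge(d-1)^{m-1}\log r$. There is a two-sided sequence $x$ with $x_{-m}=a_m$ all of whose subwords lie in $L$. The sets $B_j=\{x_{-j}\}$ are admissible, and Lemma \ref{lem:lower} with $n=m+1$ gives $P(d)\ge(1-1/d)^{m+1}\log r$.
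\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is in Proposition \ref{prop:P}. Part (b) follows from Step 2 and Proposition \ref{prop:cont}. With $d_*=\sup\{d:P(d)=P(1)\}$, parts (c) and (d) follow from (b) and Proposition \ref{prop:strict}. If the graph is strongly connected, the only possible regular set is $\A$, which gives the last assertion.
\end{proof}

\section{Markov subshifts}\label{sec:markov}

Throughout this section $(X,\varphi)=(X_E,\varphi_E)$, with $E$ satisfying \eqref{eq:A}. Words can now be replaced by their last letters. Let $\Omega$ be the set of sequences $\xi=(\nu_j,Q_j)_{j\ge1}$ of probability vectors on $\A$ and transition matrices supported on the arrows, with $\nu_{j-1}=\nu_jQ_j$. We identify two sequences if all products $\nu_j(a)Q_j(a,b)$ agree. Then $\Omega$ is compact and independent of $d$, and the $R_j$ are uniformly bounded continuous functions on it. The proofs of Proposition \ref{prop:var} and Lemma \ref{lem:abel} apply verbatim, with $G_n=0$. They give the formula $P(d)=\max_\Omega F_d$ of \cite{BW}, and show that every maximizer has $Q_j=Q_j^*$.

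\begin{proof}[Proof of Corollary \ref{cor:markov}]
The equilibrium states are the convex combinations of the Parry measures of the irreducible components $C$ with spectral radius $\rho(E)$. Such a measure charges every letter of $C$. So a regular set carrying it contains $C$ and is $\rho(E)$-regular, and the columns of $E$ indexed by $C$ all sum to $\rho(E)$.

Conversely, suppose that all these columns sum to $\rho(E)$. An irreducible matrix whose column sums do not exceed its spectral radius has all column sums equal to it. Hence no arrow leaves $C$, and $C$ is regular. If this holds for every such $C$, their union is regular. Now apply Theorem \ref{thm:main}(c) and (d).
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{thm:markov}(a)]
Let $E^m>0$ and fix $d>1$. Following a path of length $m$ to a letter maximizing $y_n$, we get
\[
d^mM_n+\alpha[m]\le y_{n+m}(a)\le d^mM_n+\beta[m]\qquad\text{for all }a.
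\]
So the oscillation of $y_n$ is bounded, and there is $\delta>0$ with $Q_n^*(a,b)\ge\delta$ for all $n$ and all arrows $a\to b$. A product of $m$ consecutive matrices $Q_n^*$ therefore contracts total variation by the factor $1-\delta^m$. Thus the relations $\nu_j=\nu_nQ_n^*\cdots Q_{j+1}^*$, $n>j$, determine $\nu_j$, and $F_d$ has a unique maximizer $\xi_d$. By compactness, $\xi_d$ is continuous in $d$.

The function $\partial_dF_d(\xi)$ is jointly continuous in $(d,\xi)$, and
\[
F_d(\xi_c)-F_c(\xi_c)\le P(d)-P(c)\le F_d(\xi_d)-F_c(\xi_d).
\]
Hence $P$ is $C^1$, and \eqref{eq:mono} gives $P'(c)=(1-1/c)\sum_j\tau_j$. If $P'(c)=0$, then $\xi_c$ has $R_j=P(c)$ for all $j$. This gives $P(c')\ge F_{c'}(\xi_c)=P(c)$ for $1<c'<c$, contrary to Theorem \ref{thm:main}.

The example is an Ising model whose external field changes sign at $d=2$. It uses the singularity of the free energy found by M\"uller-Hartmann and Zittartz \cite{MZ}. Choose $\lambda\in(1,2)$ with $\lambda^{1+\gamma}>2$, and $J>0$ with $2\tanh J>\lambda$. Let
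\[
E_{b,a}=p_aq_be^{Js_as_b},\qquad s=(1,-1,-1),\quad p=(1,\tfrac15,\tfrac75),\quad q=(1,\tfrac12,\tfrac12).
\]
Define $\eta=\eta(d)$ by $e^{-2\eta}=\frac12(5^{-d}+(7/5)^d)$. The right side is strictly convex and equals $1$ at $d=0$ and $d=2$. So $\eta(2)=0$ and $\eta'(2)<0$.

For $n\ge1$ we have $y_n(a)=\log p_a+A_n+s_at_n$, where $A_1=\log(2\cosh J)$ and $t_1=0$. With $u_n=\eta+dt_n$, the recursion becomes
\[
t_{n+1}=\artanh(\tanh J\tanh u_n),\qquad A_{n+1}=dA_n+A_1-\eta+\psi(u_n),
\]
where $\psi(u)=\frac12\log(1+\sinh^2u/\cosh^2J)$. Since $|t_n|\le J$,
\[
P(d)=A_1-\frac{\eta}{d}+\Psi(d),\qquad\Psi(d)=\sum_{n\ge1}\frac{d-1}{d^{n+1}}\psi(u_n).
\]
Here $\Psi\ge0$ and $\Psi(2)=0$. If $P'$ were $\gamma$-H\"older near $2$, we would have $\Psi(d)=O(|\eta|^{1+\gamma})$.

However, there is $\delta>0$ such that, for $d<2$ close to $2$, we have $u_1=\eta>0$, and $u_{n+1}\ge\lambda u_n$ as long as $u_n\le\delta$. So $u_n\ge\delta$ for some $n\le2+\log_\lambda(\delta/\eta)$. This term alone gives $\Psi(d)\ge\kappa\,\eta^{\log2/\log\lambda}$ with a constant $\kappa>0$. As $\log2/\log\lambda<1+\gamma$, this is a contradiction.
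\end{proof}

\subsection{Other trees}

\begin{proof}[Proof of Theorem \ref{thm:markov}(b)]
Rescale $E$ so that $P(d)=0$. Every letter has a predecessor, so $M_{n+1}\ge dM_n+\alpha$. Thus $d^{-n}(M_n+\alpha/(d-1))$ is nondecreasing with limit $0$, and $M_n\le-\alpha/(d-1)$ for all $n\ge0$. In particular $\alpha\le0$.

Let $e^{dz_T(a)}$ be the part of $Z(T)$ in which the root is labelled $a$. If the subtrees at the children of the root are $T_1,\dots,T_m$, with $m\le d$, then
\[
z_T=\frac1d\sum_{i=1}^m\Lop_dz_{T_i}+\Bigl(1-\frac md\Bigr)y_0 .
\]
The operator $\Lop_d$ is monotone and convex and sends $y_n$ to $y_{n+1}$. By induction, $z_T$ is bounded above by a convex combination of the $y_n$. For $d\ge2$ this gives $Z(T)\le|\A|e^{-2\alpha}$. In terms of the original matrix, $e^{-\alpha}=e^{P(d)}/E_{\min}\le r_E/E_{\min}$. This proves the upper bound.

For the lower bound we label $T$ by a Markov chain, a standard device for counting homomorphisms of trees (see \cite{CL}). Let $\xi$ maximize $F_d$. Label the root according to $\nu_n$, and label the children of each vertex at depth $n-j$ independently according to $Q_j$. The number $\log Z(T)$ is at least the entropy of this labelling plus its mean logarithmic weight. Hence $\log Z(T)\ge\sum_{j=1}^nN_{n+1-j}R_j$. The sequence $\omega_j=d^jN_{n+1-j}$, continued by zeros, is nonincreasing. So the last sum is nonnegative by \eqref{eq:abel} with $c=d$.
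\end{proof}

For an integer $d\ge2$, the \emph{strip entropies} are $d^{-n}\Lambda_n$, $n\ge0$, where $e^{\Lambda_n}$ is the spectral radius of the matrix $E^{[n]}_{b,a}=e^{(d-1)y_n(b)}E_{b,a}$. For the golden-mean matrix these are the numbers $h_n^{(d)}$ of \cite[Section 3]{PS2}. See \cite{BLT} for strips in other trees.

\begin{proposition}\label{prop:strip}
For every integer $d\ge2$, the strip entropies are nondecreasing in $n$. For the golden-mean matrix they are strictly increasing.
\end{proposition}

\begin{proof}
Let $(\nu,Q)$ be a stationary Markov chain which is an equilibrium state for $E^{[n]}$, and put $R=\sum_{a,b}\nu(a)Q(a,b)\log(E_{b,a}/Q(a,b))$. Then $\Lambda_n=R+(d-1)\nu(y_n)$. By \eqref{eq:identity}, $\nu(y_{n+1})=R+D+d\,\nu(y_n)$, where $D\ge0$ is the mean relative entropy of $Q$ with respect to $Q_{n+1}^*$. The variational principle gives
\[
\Lambda_{n+1}\ge R+(d-1)\nu(y_{n+1})=d\Lambda_n+(d-1)D.
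\]

For the golden mean, with arrows $0\to0$, $0\to1$ and $1\to0$, we have $Q(a,b)=E^{[n]}_{b,a}v_b/(e^{\Lambda_n}v_a)$ for a positive Perron vector $v$. If $D=0$, then $v_be^{-y_n(b)}=e^{\Lambda_n}v_ae^{-y_{n+1}(a)}$ on all three arrows, so $y_{n+1}-y_n$ is constant. But $q_n=e^{y_n(1)-y_n(0)}$ satisfies $q_0=1$ and $q_{n+1}=1/(1+q_n^d)$. Thus $q_n$ would be a positive rational root of $q^{d+1}+q-1$, and there is none.
\end{proof}

\subsection{Free groups}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Put $d=2k-1$. The ball of radius $n$ in $\mathcal G^{(k)}$ has $1+2k[n]$ vertices. If $E=E^T$, it carries $\sum_ae^{2ky_n(a)}$ patterns. So $h_k(E)=P(d)$, as in \cite{BCWW}, and the first claim follows from Theorem \ref{thm:main}.

For the second, take five types $o,0,1,2,3$, with arrows
\[
o\to o,\qquad o\to0\to o,\qquad0\to1\to2\to3\to0 .
\]
Let $N\ge64$ be a multiple of $4$. Replace the types by $N/4$, $1$, $N/4$, $N^2$ and $N/4$ letters respectively, and join two letters when their types are joined. The resulting binary matrix $E$ is primitive. After dividing by $N$ at each vertex, counting patterns amounts to summing over patterns of types with vertex weights $U_0=(\frac14,\frac1N,\frac14,N,\frac14)$.

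Let $k\ge2$. Consider a vertex whose reduced word ends in a positive generator. Let $U_n(x)$ be the total weight of the patterns on this vertex and $n$ generations of its descendants in which it has type $x$. Exchanging $1$ and $3$ reverses all arrows, and so gives the corresponding weights for a word ending in an inverse generator. Our vertex has $k$ children of the first kind and $k-1$ of the second. Hence
\begin{gather*}
U_{n+1}(o)=\tfrac14\bigl(U_n(o)+U_n(0)\bigr)^d,\qquad U_{n+1}(0)=\tfrac1N\bigl(U_n(o)+U_n(1)\bigr)^d,\\
U_{n+1}(1)=\tfrac14U_n(2)^kU_n(0)^{k-1},\qquad U_{n+1}(2)=NU_n(3)^d,\\
U_{n+1}(3)=\tfrac14U_n(0)^kU_n(2)^{k-1}.
\end{gather*}
Thus $U_1(o)\le2^{-d}/4$, and the other entries of $U_1$ are $2^{-d}/N$, $N/4$, $4^{-d}N$ and $1/(4N)$. With $m=4^{-d}N^{d-1}\ge N$, it follows that
\[
m\le U_2(0)\le2m,\qquad U_2(x)\le N\quad(x\ne0).
\]

As $n\to\infty$, the sphere of radius $n-2$ and the ball of radius $n-3$ make up proportions $(d-1)d^{-3}$ and $d^{-3}$ of the ball of radius $n$. For a lower bound, put type $0$ on this sphere and type $o$ inside it. For an upper bound, ignore all constraints on edges that meet the ball of radius $n-3$. We obtain
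\[
\frac{d-1}{d^3}\log m-\frac{\log4}{d^3}\le h_k(E)-\log N\le\frac{d-1}{d^3}\log(10m)+\frac{\log(2N)}{d^3}.
\]
Use the lower bound for $k$ and the upper bound for $k+1$. Since $(d-1)d^{-2}$ changes by $O(d^{-2})$ when $d$ is replaced by $d+2$, there is an absolute constant $C$ such that
\[
h_k(E)-h_{k+1}(E)\ge\Bigl(\frac{(d-1)^2}{d^3}-\frac{(d+1)^2+1}{(d+2)^3}\Bigr)\log N-\frac C{d^2}.
\]
For $d\ge3$, the coefficient of $\log N$ equals
\[
\frac{2d^4-d^3-10d^2-4d+8}{d^3(d+2)^3}\ge\frac{11}{125\,d^2}.
\]
So any $N$ with $\log N>125C/11$ works for all $k\ge2$ at once.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:periodic}
Let $X$ be the orbit of $(0011)^\infty$, and let $\varphi=0$. Each letter has two continuations of each length $n\ge1$. So \eqref{eq:ray} gives $y_n(a)=\log2+(d-1)\sum_{j<n}y_j(a)=d^{n-1}\log2$, and
\[
P(d)=(1-1/d)\log2 .
\]
The $2$-block presentation of $X$ is a cycle of length four, whose axial products all have entropy $0$. The Markov shift with the same words of length two is the full shift, whose axial products all have entropy $\log2$.
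\end{example}

\begin{example}
The threshold $d_*$ can be any positive integer $D$. Let $E$ be the direct sum of the all-one matrix of size $2^D$ and the adjacency matrix of a star with $2^{D+1}$ leaves. Solving the recursion on each summand gives
\[
P(d)=\max\Bigl\{D,\ \frac{(D+1)d}{d+1}\Bigr\}\log2 ,
\]
so $d_*=D$.
\end{example}

\begin{example}
Primitivity cannot be weakened to irreducibility in Theorem \ref{thm:markov}(a). Let $E$ be a cycle of length three whose successive arrows have weights $1$, $e^3$ and $e^2$. Maximizing over the three phases gives
\[
P(d)=\frac{\max\{2d^2+3d,\ 3d^2+2\}}{d^2+d+1}.
\]
The two polynomials differ by $(d-1)(d-2)$, so $P$ has a corner at $d=2$.
\end{example}

\end{document}
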